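\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Bi-Sobolev homeomorphisms and the sign of the Jacobian]
{Bi-Sobolev Homeomorphisms, Luzin's Condition (N) and the Sign of the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

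\begin{abstract}
We determine all exponents $p$ and $q$ for which the Jacobian of a homeomorphism
$f\in W^{1,p}$ with $f^{-1}\in W^{1,q}$ can change sign. For the borderline pair
$p=[n/2]$, $q=n-1-[n/2]$, Goldstein and Haj\l asz excluded a change of sign under an
additional hypothesis of Luzin type. We show that for $n\ge5$ this hypothesis cannot be
dropped, and that it follows from a logarithmic modulus of continuity.
\end{abstract}

\maketitle

\section{Introduction}

All homeomorphisms in this introduction act between domains in $\R^n$, $n\ge2$.
Throughout, we write
\[
k=[n/2],\qquad l=n-1-k .
\]
We say that the Jacobian $J_f$ \emph{changes sign} if both $\{J_f>0\}$ and $\{J_f<0\}$
have positive measure.

In 2001, Haj\l asz asked whether this can happen for a Sobolev homeomorphism. Hencl and
Mal\'y \cite{HM} proved that it cannot if $f\in W^{1,p}_\loc$ and either $n\le3$ or $p>k$;
see \cite{P} for $BV$ homeomorphisms in dimension three. For $n\ge4$ and $p<k$ it can, by
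the constructions of Hencl and Vejnar \cite{HV} and of Campbell, Hencl and Tengvall
\cite{CHT}; see also \cite{CDH}. These results make no assertion about the regularity of
the inverse. The inverse was brought in by Goldstein and Haj\l asz \cite{GH}. They showed
that if $n\ge4$, $f\in W^{1,k}_\loc$ and $f^{-1}\in W^{1,l}_\loc$, then $J_f$ does not change
sign, provided that one of the following holds:
\begin{itemize}
\item[(a)] $f$ maps almost every $k$-dimensional sphere to a set of $\cH^{k+1}$-measure zero;
\item[(b)] $f^{-1}$ maps almost every $l$-dimensional sphere to a set of $\cH^{l+1}$-measure zero.
\end{itemize}
These are weak forms of Luzin's condition~(N) on spheres. By a theorem of Mal\'y and
Martio \cite{MM}, one of them holds when $f$ or $f^{-1}$ is H\"older continuous.

This leaves open whether (a) or (b) is needed and, more generally, which regularity of the
inverse is compatible with a change of sign. To our knowledge, no sign-changing example with
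a Sobolev inverse was known for any exponents. Our main result gives the complete answer.

\begin{theorem}\label{t:main}
Let $1\le q\le p<\infty$. There is a homeomorphism $f\in W^{1,p}_\loc$ with
$f^{-1}\in W^{1,q}_\loc$ whose Jacobian changes sign if and only if
\[
n\ge4\ \text{ and }\ p<k,\qquad\text{or}\qquad n\ge5,\ \ p=k\ \text{ and }\ q\le l .
\]
\end{theorem}

Assuming $q\le p$ costs nothing, because for such mappings $J_f$ changes sign exactly when
$J_{f^{-1}}$ does, see \cite[Section 2.1]{GH}.

Thus for $n\ge5$ the theorem of Goldstein and Haj\l asz is false without (a) and (b). However,
much less than H\"older continuity restores it.

\begin{theorem}\label{t:modulus}
Let $n\ge5$, and let $f\in W^{1,k}_\loc$ be a homeomorphism with $f^{-1}\in W^{1,l}_\loc$.
Suppose that, locally, $f$ has modulus of continuity $C\log^{1-k}(1/t)$, or $f^{-1}$ has modulus
of continuity $C\log^{1-l}(1/t)$. Then $J_f$ does not change sign.
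\end{theorem}

The existence part of Theorem~\ref{t:main} is contained in the following example.

\begin{example}\label{e:main}
Suppose that either
\begin{itemize}
\item[(A)] $n\ge4$ is even and $1\le p=q<k$, or
\item[(B)] $n\ge5$, $p=k$ and $q=l$.
\end{itemize}
Then there is a homeomorphism $f$ of $\R^n$ onto itself with $f\in W^{1,p}_\loc$ and
$f^{-1}\in W^{1,q}_\loc$, such that $J_f=1$ a.e.\ on a Cantor set of positive measure and
$J_f<0$ a.e.\ outside a ball.
\end{example}

We do not know whether the exponents of the logarithms in Theorem~\ref{t:modulus} are optimal.

Our method comes from the study of condition~(N) by Koskela, Mal\'y and Z\"urcher \cite{KMZ}.
We apply it on spheres of dimensions $k$ and $l$, where the exponents in (B) are critical. Their
estimate for medians, followed by a covering on the image side, gives Theorem~\ref{t:modulus}.
Their way of violating condition~(N), by nested logarithmic cut-offs accumulating on a Cantor
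set, drives the example. The proof in \cite{GH} compares the linking number of $f(S)$ and $S'$
with that of $S$ and $f^{-1}(S')$, where $S$ is a $k$-sphere and $S'$ an $l$-sphere. This
requires that $f(S)$ miss $S'$. Once condition~(N) fails, $f(S)$ can touch most of the spheres
$S'$ at an arbitrarily small cost in energy. We make use of this for $f$ and $f^{-1}$ at once.

Three further ideas are borrowed. Reflecting a thin Cantor set together with a skeleton comes
from \cite{HV,CHT}. Retraction onto a skeleton is classical, see \cite{W}. Embedded Sobolev
spheres through a given Cantor set were constructed in \cite{HZ}.

Section~\ref{s:notation} fixes the notation. In Section~\ref{s:modulus} we prove
Theorem~\ref{t:modulus} and the necessity in Theorem~\ref{t:main}. The next two sections provide
the tools for the example: a homeomorphism that blows up part of a hyperplane, and a squeezing
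onto a skeleton with control of the inverse. Example~\ref{e:main} is constructed in
Section~\ref{s:example}.

\section{Notation and basic definitions}\label{s:notation}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and $\|\cdot\|$ for the
maximum norm. Cubes are closed, with sides parallel to the axes. Unless we say otherwise, $C$
depends only on $n$, $p$ and $q$. For the standard properties of semialgebraic sets and functions
we refer to \cite{BCR}.

\begin{definition}[logarithmic cut-off]
For $r>0$ and an integer $N\ge1$, let
\[
\beta(z)=\frac1N\sum_{i=1}^N\min\bigl\{1,(2-2^i|z|/r)_+\bigr\}.
\]
This Lipschitz semialgebraic function equals $1$ near the origin and vanishes outside $B(0,r)$.
On each $j$-plane through the origin, $\int|D\beta|^j\le CN^{1-j}$. For $j\ge2$ this is as small
as we please.
\end{definition}

\begin{lemma}\label{l:glue}
Let $u$ be a continuous real function on a cube, and let $A$ be a closed set with $|u(A)|=0$.
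If $u\in W^{1,p}_\loc$ off $A$ and $Du\in L^p$ there, then $u\in W^{1,p}$ and $Du=0$ a.e.\ on $A$.
\end{lemma}

\begin{proof}
Compose $u$ with $1$-Lipschitz functions that are locally constant near $u(A)$ and whose
derivatives tend to $1$ at every point outside $u(A)$, and pass to the limit.
\end{proof}

\section{Modulus of continuity and the sign of the Jacobian}\label{s:modulus}

\subsection{Key estimate}
We need the following inequality from \cite[Section 3]{KMZ}. Let $j\ge2$ and
$u\in W^{1,j}(B(x,R);\R^n)$, where $B(x,R)\subset\R^j$. Let $M$ and $m$ be the medians of $|u|$ in
$B(x,R)$ and in $B(x,r)$, $r\le R$. If $m\le M$, then
\begin{equation}\label{median}
(M-m)^j\le C\bigl(1+\log(R/r)\bigr)^{j-1}\int_{B(x,R)\cap\{|u|<M\}}|Du|^j .
\end{equation}
Results like the next one, on space-filling curves, appear in \cite{KKZ}. We include the short proof.

\begin{lemma}\label{l:null}
Let $B\subset\R^j$ be a ball, $j\ge2$. If $u\in W^{1,j}(B;\R^n)$ has modulus of continuity
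$L\log^{1-j}(1/t)$ for small $t$, then $\cH^{j+1}(u(B))=0$.
\end{lemma}

\begin{proof}
Outside a null set $N$, the ball is a countable union of sets on which $u$ is Lipschitz. So it
suffices to consider $u(N)$. We may discard the countably many values that $u$ takes on sets of
positive measure. Fix a remaining point $x\in N$, put $r_i=\exp(-2^{i/(j-1)})$, and let $\mu_i$
be the median of $|u-u(x)|$ in $B(x,r_i)$. Then $0<\mu_i\le L2^{-i}$ for large $i$. Hence
$\mu_{i+1}\le\frac23\mu_i$ for infinitely many $i$. For these $i$, inequality \eqref{median} gives
\[
\mu_i^{j+1}\le L2^{-i}\mu_i^j\le CL\int_{B(x,r_i)\cap u^{-1}(B(u(x),\mu_i))}|Du|^j .
\]
Let $G\supset N$ be open. Apply the $5r$-covering theorem to those balls $B(u(x),\mu_i)$ for which
$B(x,r_i)\subset G$. Disjoint balls have disjoint preimages, so
$\cH^{j+1}(u(N))\le CL\int_G|Du|^j$. The right side can be made arbitrarily small.
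\end{proof}

\subsection{Proof of Theorem \ref{t:modulus} and of the necessity in Theorem \ref{t:main}}
For $n\ge5$ we have $k\ge l\ge2$. The restriction of $f$ to almost every $k$-sphere is in $W^{1,k}$,
and that of $f^{-1}$ to almost every $l$-sphere is in $W^{1,l}$. Lemma~\ref{l:null}, applied in
charts, yields (a) or (b). Theorem~\ref{t:modulus} now follows from \cite{GH}.

In Theorem~\ref{t:main}, the cases $n\le3$ and $p>k$ are excluded by \cite{HM}. Let $n\ge4$ and
$p=k$. If $q>l$, or if $n=4$ and hence $l=1$, then $f^{-1}$ maps almost every $l$-sphere to a set
of finite $\cH^l$-measure. Thus (b) holds, and \cite{GH} applies again. \qed

\section{Blowing up part of a hyperplane}\label{s:blowup}

In this section $n\ge5$, so that $k\ge l\ge2$ and $l\ge k-1$. For $j\in\{k,l\}$, let
$Q_j=[-1,1]^j\times[-1,1]$, with points $(y,t)$, and let
\[
U_j=\bigl\{(y,t):\ \|y\|\le\tfrac1{16},\ |t-\tfrac14|\le\tfrac1{16}\bigr\}.
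\]
We deform the hyperplane $\{t=0\}$, with little energy, so that it contains most of $U_j$.

\begin{proposition}\label{p:blowup}
Let $0<\eps<1$. For $j\in\{k,l\}$ there are a homeomorphism $\gamma_j$ of $Q_j$ and a compact set
$E_j\subset\{t=0\}$ with $\cH^1(E_j)=0$, such that $\gamma_j$ is the identity on $\partial Q_j$,
is locally bi-Lipschitz off $E_j$, and has the properties below. Here
$g_j=(Y_j,Z_j)=\gamma_j^{-1}$, $A_j=\gamma_j(E_j)$,
\[
d\nu_j=(1+|Dg_j|^k)\,dv,\qquad e_j(t)=\int|D\gamma_j(y,t)|^j\,dy .
\]
\begin{itemize}
\item[(i)] $\gamma_j\in W^{1,j}$, $g_j\in W^{1,k}$, $\nu_j(Q_j)\le C$, and $Dg_j=0$ a.e.\ on $A_j$.
\item[(ii)] $\|g_j\|\le\eps$ on $U_j$, and $\nu_j(U_j\setminus A_j)\le\eps$.
\item[(iii)] $\gamma_j(\cdot,0)\in W^{1,j}$, $\gamma_j(y,0)=(y,0)$ for $\|y\|\ge\eps$, and
$\int_{\|y\|<\eps}|D_y\gamma_j(y,0)|^j\,dy\le C\eps$.
\item[(iv)] For all $i,j\in\{k,l\}$,
\[
\int_{Q_i\setminus A_i}e_j(Z_i)\,d\nu_i<\infty,\qquad
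\int_{U_i\setminus A_i}e_j(Z_i)\,d\nu_i\le C\eps .
\]
\end{itemize}
\end{proposition}

\subsection{Two building blocks}
We fix $j$ and drop it from the notation. Write the points of $Q$ as $s\theta$, with $\|\theta\|=1$
and $0\le s\le1$. Put $b(\theta)=\frac12(\theta_{j+1})_+^2$. The \emph{lobe}
$L=\{s\theta: s\le b(\theta)\}$ contains $U$. The mapping
\[
\Lambda(s\theta)=\bigl(s+(1-s)b(\theta)\bigr)\theta
\]
is a homeomorphism of $Q\setminus\{0\}$ onto $Q\setminus L$. It is the identity on $\partial Q$ and on
$\{t\le0\}$. Since $|Db|\le C\sqrt b$, we have $|D\Lambda(y,t)|\le C(1+|t|\,\|(y,t)\|^{-2})$ and
$|D\Lambda^{-1}(v)|\le C\|v\|^{-1/2}$. Therefore
\begin{equation}\label{Lambda}
\sup_t\int|D\Lambda(y,t)|^j\,dy\le C,\qquad\int_{Q\setminus L}|D\Lambda^{-1}|^k\le C .
\end{equation}
For $0<r<1$, put $b_r=r+(1-r)b$ and $\kappa_r(s\theta)=s\,b_r(\theta)\,\theta$. Then
$\kappa_r(\theta)=\Lambda(r\theta)$, $\kappa_r(Q)\supset L$, and
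\begin{equation}\label{kappa}
|D\kappa_r|\le C,\qquad J_{\kappa_r}=b_r^{\,j+1},\qquad|(D\kappa_r)^{-1}|\le Cb_r^{-3/2}.
\end{equation}
A cube $B$ is \emph{flat} if its center lies in $\{t=0\}$. We let $a_B\colon Q\to B$ be the homothety
with positive ratio, and we put $L_B=a_B(L)$.

\begin{lemma}\label{l:fingers}
For each $\eta>0$ there are a number $K\ge1$ and finitely many disjoint flat cubes $B_i$ in the
interior of $Q$ with the following property. For each $\xi>0$ there is a bi-Lipschitz homeomorphism
$\omega$ of $Q$, equal to the identity on $\partial Q$, such that
\begin{itemize}
\item[(1)] $\omega$ is $K$-Lipschitz and $\diam\omega(B_i)\le\eta$;
\item[(2)] $\omega(y,0)=(y,0)$ outside a set $S$ with $\int_S(1+|D_y\omega(y,0)|^j)\,dy\le\eta$;
\item[(3)] the sets $\omega(L_{B_i})$ cover $Q\cap\{t>0\}$ up to a set of measure at most $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
Tile $Q\cap\{t\ge0\}$ by congruent cubes $P_i$ of diameter at most $\eta$. Let $P_i'$ be the concentric
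cube of half the size, and let $c_i$ be the height of its center. Choose distinct points $y_i\in\R^j$
such that $(y_i,c_i)$ is interior to $P_i$ and the vertical line over $y_i$ misses all the smaller cubes.
Put $u=\sum_ic_i\beta(\cdot-y_i)$. Here $\beta$ is a logarithmic cut-off so narrow that the supports are
disjoint, lie inside the projections of the respective $P_i$, and miss the projections of the smaller
cubes. We can make $\int_S(1+|Du|^j)$, $S=\{u>0\}$, as small as we like.

The mapping $V(y,t)=(y,t+(1-|t|)u(y))$ is a bi-Lipschitz homeomorphism of $Q$ fixing $\partial Q$. Take
$B_i$ centered at $(y_i,0)$ and so small that the cubes are disjoint and
$V(B_i)\subset\operatorname{int}P_i$. As $j\ge2$, the open set
$O_i=\operatorname{int}P_i\cap\{t>u(y)\}$ is connected. It contains $P_i'$ and the interior of
$V(L_{B_i})$. Hence there is a diffeomorphism $F$, compactly supported in $\bigcup O_i$, with
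$F(P_i')\subset V(L_{B_i})$ for all $i$.

Finally, let $F_\xi$ be the radial, piecewise linear homeomorphism of each $P_i$ that fixes
$\partial P_i$ and expands $P_i'$ to a concentric cube of measure $(1-2^{-j}\xi)|P_i|$; we may assume
that $\xi$ is small. Let $F_\xi$ be the identity for $t\le0$. It is $C$-Lipschitz for all $\xi$. The
mapping $\omega=F_\xi\circ F^{-1}\circ V$ satisfies (1) and (3). It also satisfies (2), because
$\omega(y,0)=F_\xi(y,u(y))$.
\end{proof}

\subsection{Proof of Proposition \ref{p:blowup}}
We construct bi-Lipschitz homeomorphisms $\Gamma_m$ of $Q$, families $\cB_m$ of $N_m$ disjoint flat
cubes, and numbers $\lambda_m$ such that $\Gamma_m\circ a_B$ is $\lambda_m$-Lipschitz for $B\in\cB_m$.
We start with $\Gamma_0=\mathrm{id}$, $\cB_0=\{Q\}$, $\lambda_0=1$ and $G_0=Q$.

Step $m\ge1$ has parameters $\eta_m$, $\xi_m$ and $r=r_m$, chosen in this order. Let $K$, $B_i$ and
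$\omega$ come from Lemma~\ref{l:fingers} with $\eta_m$ and $\xi_m$. Outside the cubes of $\cB_{m-1}$ we
put $\Gamma_m=\Gamma_{m-1}$. For $B\in\cB_{m-1}$ we put
\begin{align*}
\Gamma_m(a_B(z))&=\Gamma_{m-1}\bigl(a_B(\Lambda(z))\bigr),&&z\in Q\setminus rQ,\\
\Gamma_m(a_B(rz))&=\Gamma_{m-1}\bigl(a_B(\kappa_r(\omega(z)))\bigr),&&z\in Q .
\end{align*}
Let $\cB_m$ consist of the cubes $a_B(rB_i)$, and let $G_m=\bigcup_Ba_B(rQ)$. By \eqref{kappa} we may take
$\lambda_m=CK\lambda_{m-1}$. Note that $\lambda_m$ and $N_m$ do not depend on $\xi_m$ or $r_m$.

Let $\Gamma_m^*$ be $\Gamma_m$ precomposed, on each $B\in\cB_m$, with $a_B\circ\Lambda\circ a_B^{-1}$. All
later mappings agree with $\Gamma_m^*$ outside $G_{m+1}$. Its inverse $g^m=(Y^m,Z^m)$ is defined outside
the sets $\Gamma_m(L_B)$. There $d\nu^m=(1+|Dg^m|^k)\,dv$ is a finite measure, by \eqref{Lambda}.

\emph{Choice of $\eta_m$.} We require $\lambda_{m-1}\eta_m\le2^{-m}$ and
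$N_{m-1}\lambda_{m-1}^j\eta_m\le2^{-m}\eps$. By (1), the sets $\Gamma_m(B)$, $B\in\cB_m$, have diameter at
most $C2^{-m}$. Both $\Lambda$ and $z\mapsto\kappa_r(z/r)$ fix the points of $\{t=0\}$, and the $j$-energy
on $\R^j$ is scale invariant. So (2) gives
\begin{equation}\label{mirror}
\int|D_y(\Gamma_m-\Gamma_{m-1})(y,0)|^j\,dy\le C2^{-m}\eps .
\end{equation}
Scale invariance and \eqref{Lambda} also give
\begin{equation}\label{slices}
\int_{\{y:\,(y,t)\in G_m\}}|D\Gamma_m^*(y,t)|^j\,dy\le K_m\qquad\text{for a.e.\ }t,
\end{equation}
where $K_m$ is at most $CN_m\lambda_m^j$ and is \emph{independent of $\xi_m$ and $r_m$}. We carry out the
constructions for $j=k$ and $j=l$ in parallel. We enlarge the $K_m$ so that they are the same for both
and satisfy $1\le K_0\le K_1\le\dots$, with $K_0\le C$. We also use the same $r_m$ for both.

\emph{Choice of $\xi_m$ and $r_m$.} Let $R_m=\Gamma_m(G_m)\setminus\bigcup_{B\in\cB_m}\Gamma_m(L_B)$. This
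set is the union of the images of $D=Q\setminus\bigcup_i\omega(L_{B_i})$ under the mappings
$\Gamma_{m-1}\circ a_B\circ\kappa_r$, $B\in\cB_{m-1}$. In this parametrization $g^m$ becomes
$z\mapsto a_B(r\Omega(z))$, where $\Omega$ does not depend on $r$ and $D\Omega\in L^k(D)$. By \eqref{kappa},
\[
\nu^m(R_m)\le C'\int_D\bigl(b_r^{\,j+1}+r^kb_r^{\,j+1-3k/2}|D\Omega|^k\bigr)\,dz
\le C'\Bigl(\xi_m+Cr+r\int_D|D\Omega|^k\Bigr),
\]
where $C'$ depends only on the previous steps. We have used (3), the equality $b_r=r$ on $\{t\le0\}$, and
the inequalities $r\le b_r\le1$ and $j+1-k/2\ge1$. Also, $Z^{m-1}\ne0$ a.e. Thus we can choose $\xi_m$, and
then $r_m\le\eps$, so that
\begin{equation}\label{choice}
\nu^m(R_m)\le\frac{2^{-m}\eps}{K_m},\quad
\nu^{m-1}\bigl(\{|Z^{m-1}|\le r_m\}\bigr)\le\frac{2^{-m}\eps}{K_m},\quad
(N_{m-1}+K_m)r_m\le2^{-m}.
\end{equation}

\emph{The limit.} The cubes of successive families are nested, and they and their images shrink to points.
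So $\Gamma_m$ converges uniformly to a homeomorphism $\gamma$, which is locally bi-Lipschitz off
$E=\bigcap G_m$. By \eqref{choice}, $\cH^1(E)=0$. Property (iii) follows from \eqref{mirror}.

We have $\gamma(G_m\setminus G_{m+1})\subset R_m$, and $\nu=\nu^m$ on $\gamma(Q\setminus G_{m+1})$. Since
$U\subset L\subset\gamma(G_1)$ and $G_1=r_1Q$, we obtain (ii) and $\nu(Q\setminus A)\le C$. Moreover,
\[
\nu\bigl(\{|Z|\le r_m\}\setminus A\bigr)\le\nu^{m-1}\bigl(\{|Z^{m-1}|\le r_m\}\bigr)
+\sum_{m'\ge m}\nu^{m'}(R_{m'})\le3\cdot2^{-m}\eps/K_m .
\]
As $G_m\subset\{|t|\le r_m\}$, inequality \eqref{slices} shows that
\[
e(t)\le K_0+\sum_{m\ge1}K_m\mathbf 1_{\{|t|\le r_m\}}\qquad\text{for a.e.\ }t .
\]
The last two estimates give (iv), since $K_m$ and $r_m$ are common to the two dimensions. Further,
$\int e(t)\,dt<\infty$ by \eqref{choice}, and almost every line parallel to an axis misses $E$. Hence
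$\gamma\in W^{1,j}$. The rest of (i) follows from Lemma~\ref{l:glue}, applied to the coordinates of $g$. \qed

\medskip
We shall use the proposition through the mappings
\[
F_{ij}(x,v)=\bigl(Y_i(v),\,\gamma_j(x,Z_i(v))\bigr),\qquad x\in[-1,1]^j,\quad v\in Q_i .
\]

\begin{lemma}\label{l:switch}
We have $F_{ij}\in W^{1,j}$. The set $[-1,1]^j\times U_i$ splits into two parts. On the part where
$\|x\|\ge\eps$ and $v\in A_i$, we have $F_{ij}=(Y_i(v),x,0)$ and $D_vF_{ij}=0$ a.e. The integral of
$|DF_{ij}|^j$ over the other part is at most $C\eps$.
\end{lemma}

\begin{proof}
For fixed $v$, the mapping $F_{ij}(\cdot,v)$ is Lipschitz if $Z_i(v)\ne0$, and it is in $W^{1,j}$ otherwise.
For almost every $x$, the mapping $\gamma_j(x,\cdot)$ is Lipschitz, and so $F_{ij}(x,\cdot)\in W^{1,k}$. Thus
$F_{ij}$ is absolutely continuous on almost all lines parallel to the axes. For a.e.\ $v\in A_i$ its
derivative reduces to $D_x\gamma_j(x,0)$. For a.e.\ $v\notin A_i$,
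\[
\int|DF_{ij}(x,v)|^j\,dx\le C\bigl(1+e_j(Z_i(v))\bigr)\bigl(1+|Dg_i(v)|^k\bigr).
\]
Now apply Proposition~\ref{p:blowup}.
\end{proof}

\section{Squeezing onto a skeleton}\label{s:squeeze}

Fix a Cantor set $\cC\subset\R^n$ of positive measure, obtained in the usual way from a cube: each cube of
one generation contains in its interior $2^n$ disjoint cubes of the next. By coning the faces of the Whitney
cubes, triangulate $\R^n\setminus\cC$ so that there are finitely many similarity classes of simplices and the
diameters tend to zero at $\cC$. Let $\cT$ be the barycentric subdivision of this triangulation. The
\emph{color} of a vertex of $\cT$ is the dimension of the simplex whose barycenter it is. Each $n$-simplex of
$\cT$ has one vertex of each color $0,\dots,n$.

Choose $j+1\le n$ of the colors. Let $\Sigma$ be the $j$-dimensional subcomplex spanned by the vertices of these
colors, and let $\Sigma^*$ be spanned by the others. Each point of an $n$-simplex $T$ can be written as
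\[
x=su+(1-s)u^*,\qquad u\in T\cap\Sigma,\quad u^*\in T\cap\Sigma^*,\quad0\le s\le1 .
\]
We have $|Du|\le C/s$, $|Du^*|\le C/(1-s)$ and $|Ds|\le C/\diam T$. With $du$ and $du^*$ normalized to mass one,
\begin{equation}\label{volume}
dx=C|T|\,s^j(1-s)^{n-j-1}\,ds\,du\,du^* .
\end{equation}

Let $\delta\colon\Sigma\to(0,\frac12]$ and $\vartheta\colon\Sigma^*\to(0,\frac12]$ be locally Lipschitz, with
gradients at most $1/\diam T$ in each $T$. We write $\delta=\delta(u)$ and $\vartheta=\vartheta(u^*)$. Define
\[
\varphi(x)=\lambda u+(1-\lambda)u^*,\qquad
\lambda=\begin{cases}1-\delta(1-s),&s\ge\vartheta,\\ cs,&s\le\vartheta,\end{cases}
\qquad c=\frac{1-\delta(1-\vartheta)}{\vartheta}.
\]
On $\{s\ge\vartheta\}$ this agrees with the mapping
\[
\varphi_0(x)=u+\delta(u)(x-u),
\]
which does not depend on $\vartheta$ and takes $\{s>0\}$ onto the \emph{tube} $N=\{1-s<\delta(u)\}$. We say that
$\delta$ has \emph{order} $\alpha$ in $T$ if $\delta\le\alpha$ and $|D\delta|\le\alpha/\diam T$ there.

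\begin{lemma}\label{l:squeeze}
The mapping $\varphi$ is a bi-Lipschitz homeomorphism of each $T$. Extended by the identity on $\cC$, it is a
sense-preserving homeomorphism of $\R^n$. Let $1\le p<j+1$. Then:
\begin{itemize}
\item[(i)] $|D\varphi^{-1}|\le C/(\delta(u)+1-s)$.
\item[(ii)] $|D\varphi|^p\le C\delta^{j+1-n}\vartheta^{j+1-p}J_\varphi$ on $\{s<\vartheta\}$.
\item[(iii)] $|D\varphi_0|^j\le C\delta^{j-n}J_{\varphi_0}$.
\item[(iv)] Let $G$ be Lipschitz and semialgebraic on $T$, and let $w\ge0$ be continuous on $T$. As the order of
$\delta$ in $T$ tends to zero,
\[
\limsup\int_Tw(\varphi_0)\,|D(G\circ\varphi_0)|^p\,dx\le C|T|\int_{T\cap\Sigma}w\,|D(G|_\Sigma)|^p\,du .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\diam T=1$. The mappings $\varphi$ and $\varphi_0$ preserve $u$ and $u^*$. By \eqref{volume},
their Jacobians equal
\[
(\lambda/s)^j\bigl((1-\lambda)/(1-s)\bigr)^{n-j-1}\partial_s\lambda .
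\]
For $\varphi_0$ this is at least $(2s)^{-j}\delta^{n-j}$, and $|D\varphi_0|\le C/s$. This is (iii).

On $\{s<\vartheta\}$ we have $1/(2\vartheta)\le c\le1/\vartheta$ and
\begin{equation}\label{Dc}
|Dc|\le C\bigl(\vartheta^{-2}|Du^*|+\vartheta^{-1}|Du|\bigr).
\end{equation}
Hence $|D\varphi|\le C/\vartheta$, while $J_\varphi\ge(2\vartheta)^{-j-1}\delta^{n-j-1}$. This is (ii).

On $\varphi(\{s\ge\vartheta\})$, the inverse is $x\mapsto u+(x-u)/\delta(u)$. There $|x-u|\le\delta$ and $|Du|\le C$,
so its derivative is at most $C/\delta$. Elsewhere $1-s\ge\delta/2$, and the inverse replaces $s$ by $s/c$. By
\eqref{Dc} its derivative is at most $C/(1-s)$. This proves (i) and the first assertions; $\varphi$ preserves the
sense because it is isotopic to the identity along the segments $[u^*,u]$.

For (iv), let $D_\Sigma G$ be the derivative of $G$ in the directions parallel to $T\cap\Sigma$. If $\delta$ has order
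$\alpha$, then $|D\varphi_0-Du|\le C\alpha/s$. Therefore
\[
|D(G\circ\varphi_0)|\le Cs^{-1}\bigl(|D_\Sigma G(\varphi_0)|+\alpha\operatorname{Lip}G\bigr).
\]
For almost every $(u,u^*)$, the function $\lambda\mapsto D_\Sigma G(\lambda u+(1-\lambda)u^*)$ is defined outside a
finite set, bounded and semialgebraic. So it has a limit as $\lambda\to1$. By dominated convergence, this limit is the
weak derivative of $G|_\Sigma$ at $u$, for a.e.\ $(u,u^*)$. Now (iv) follows from \eqref{volume} and dominated
convergence, because $\int_0^1s^{j-p}\,ds<\infty$.
\end{proof}

\section{Example}\label{s:example}

We use two complexes $\Sigma$ and $\Sigma'$ of the above kind.
\begin{itemize}
\item In case (A), $\Sigma$ has the colors $0,\dots,k-1$, and $\Sigma'$ has the colors $k+1,\dots,n$. Both have
dimension $k-1$.
\item In case (B), $\Sigma$ has the colors $0,\dots,k$, and $\Sigma'$ has the colors $k+1,\dots,n$. Their dimensions
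are $k$ and $l$.
\end{itemize}
In both cases $p<\dim\Sigma+1$ and $q<\dim\Sigma'+1$. Objects attached to $\Sigma'$, such as $s'$, $\delta'$, $N'$ and
$\varphi'$, carry a prime. Note that $s'=0$ on $\Sigma$ and $s=0$ on $\Sigma'$. Let $\cT_0$ be the family of
$n$-simplices of $\cT$ that meet a fixed open ball containing $\cC$.

The example will be $f=(\varphi')^{-1}\circ\widehat H\circ\varphi$. Here $\widehat H$ is a reflection that fixes $\cC$
and nearly fixes $\Sigma\cup\Sigma'$. We shall meet countably many error terms. Each can be made arbitrarily small by
the choice of a parameter, and each parameter is subject to finitely many requirements. We always make these terms so
small that their sum is finite.

\subsection{General position}
Write the points of $\R^n$ as $(z,t)\in\R^{n-1}\times\R$. We call $t$ the \emph{height} and $\pi(z,t)=z$ the
\emph{shadow}.

\begin{lemma}\label{l:position}
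There is a homeomorphism $\Psi$ of $\R^n$, affine on each simplex of a locally finite subdivision of $\cT$, such that
$\Psi(\cC)=K\times\{0\}$ for a compact set $K$. The subdivided complex $\Psi(\Sigma\cup\Sigma')$ satisfies:
\begin{itemize}
\item[(G1)] any $n$ vertices have affinely independent shadows;
\item[(G2)] no shadow of a simplex meets $K$;
\item[(G3)] the shadows of distinct open simplices of dimensions $a$ and $b$ meet in a set of dimension at most
$a+b-(n-1)$, which is empty if this number is negative;
\item[(G4)] no vertical line contains three points of the complex.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell$ be a line in $\{t=0\}$. Consider a cube centered on $\ell$, with finitely many disjoint cubes in its interior.
By shrinking and sliding, we find a piecewise linear homeomorphism of the big cube that fixes its boundary and takes the
small cubes, by homotheties, to cubes centered on $\ell$. Doing this generation by generation gives a homeomorphism
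$\Psi_0$ of $\R^n$ that is piecewise linear off $\cC$ and satisfies $\Psi_0(\cC)\subset\ell$.

Subdivide $\cT$ so that $\Psi_0$ is affine on each simplex. Move the vertices of the image triangulation, and extend the
displacement $d$ affinely, with $d=0$ on $\Psi_0(\cC)$. If each vertex moves little enough, then $|Dd|\le\frac12$ and
$|d|\le\frac12\dist(\cdot,\Psi_0(\cC))$. So $d$ is $\frac12$-Lipschitz, and $\Psi=(\mathrm{id}+d)\circ\Psi_0$ is a
homeomorphism.

Choose the displacements independently and uniformly in small balls. Then (G1)--(G4) hold almost surely, by counting
dimensions. Indeed, (G1) is clear. For two distinct points of the abstract complex, equality of the shadows imposes
$n-1$ independent linear conditions on the vertices. This gives (G3). Similarly the shadows miss $\pi\ell$, because all
the simplices have dimension less than $n-2$. For (G4), consider three distinct points, viewed as vectors of barycentric
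coordinates. If they are collinear, they lie in one simplex, where $\pi$ is injective by (G1). Otherwise equality of the
shadows imposes $2(n-1)$ independent conditions. This number exceeds $3\dim\Sigma$; in case (B) we use $n\ge5$ here.
\end{proof}

Let $X$ and $X'$ be the images under $\Psi$ of the parts of $\Sigma$ and $\Sigma'$ that lie in simplices of $\cT_0$. The
set $X\cup X'\cup\Psi(\cC)$ is compact. By (G2), the shadows of the simplices of $X\cup X'$ form a locally finite family
in $\R^{n-1}\setminus K$, and the heights tend to zero as the shadows approach $K$.

In case (A), $\pi$ is injective on $X\cup X'$ by (G3). In case (B), Lemma~\ref{l:position} shows that injectivity fails
only over the following sets.
\begin{itemize}
\item The points of $\pi X\cap\pi X'$, which we call \emph{crossings}. They are isolated. At each of them, the shadows of
an open $k$-simplex of $X$ and of an open $l$-simplex of $X'$ meet transversally.
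\item If $n$ is odd, the isolated double points of $\pi|_X$ and of $\pi|_{X'}$. We call them \emph{nodes}.
\item If $n$ is even, the intersections of the shadows of two $k$-simplices of $X$ with at most one common vertex. Each
nonempty intersection is a point or a segment. We call the segments \emph{edges}, and we call their endpoints and the
points \emph{nodes}. Over an interior point of an edge lie exactly two points of the complex, both in open $k$-simplices.
\end{itemize}
The vertical line through a node, or through a point of an edge, meets only one of $\Psi(\Sigma)$ and $\Psi(\Sigma')$.

\subsection{A reflection}
We define a function $h$ on $\pi(X\cup X')$. It is the height of the point above, except for three modifications.

\emph{Crossings.} Take affine coordinates $(x,y,t)\in\R^k\times\R^l\times\R$ in which $x$ and $y$ are constant on vertical
lines, and the simplices $\sigma\subset X$ and $\tau\subset X'$ over the crossing lie in
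\[
\{y=0,\ t=1\}\qquad\text{and}\qquad\{x=0,\ t=-1\}.
\]
Then divide $x$ and $y$ by a small number $\rho$. Put $\beta_0=\min\{1,(3-4\|\cdot\|)_+\}$. On the whole box
$\|x\|,\|y\|\le4$, we let $h$ be the function whose graph is $\{t=\beta_0(y)-\beta_0(x)\}$. This graph contains the points
of $\sigma$ and $\tau$ over the box with $\|x\|\ge1$ or $\|y\|\ge1$. We take $\rho$ so small that the boxes are disjoint,
meet no other shadows, and have diameters tending to zero at $K$. A further restriction on $\rho$, depending only on
$\Psi$ and the crossing, appears in Lemma~\ref{l:crossing}.

\emph{Nodes.} Let $B$ be a sum of logarithmic cut-offs centered at the nodes. Their supports are disjoint, miss the boxes
and $K$, and meet only shadows that contain the respective node. We multiply all heights by $1-B$. For odd $n$ this makes
$h$ single-valued.

\emph{Edges.} Here $n$ is even and $k\ge3$. Let $e$ be the edge of the simplices $S_0$ and $S_1$, with height functions
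$t_0$ and $t_1$. Fix a compact subsegment of the interior of $e$ such that $B=1$ on the rest of $e$. Divide it by points
$z_0,\dots,z_M$ into pieces of a small length $r$. Put $b_i(z)=(1-|z-z_i|/r)_+$, and let $d(z)$ be the value of $t_1-t_0$
at the point of $e$ nearest to $z$. We take
\[
h=(1-B)\Bigl(t_0+d\sum_{i\text{ even}}b_i\Bigr)\ \text{ on }\pi S_0,\qquad
h=(1-B)\Bigl(t_1-d\sum_{i\text{ odd}}b_i\Bigr)\ \text{ on }\pi S_1 .
\]
The two formulas agree on $e$, since at each of its points $\sum b_i=1$ or $B=1$. For small $r$, the balls $B(z_i,r)$ miss
the boxes, the balls of other edges, and all shadows except those of the open simplices $S_0$ and $S_1$.

For each $i$ we also reparametrize the simplex $S$ on which $b_i$ is used. Give $\R^n$ a semialgebraic norm that equals
$|\pi(\cdot)|$ on vectors parallel to $S$, and take the ball of radius $r$ about the point of $S$ over $z_i$. With
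$L=[1/r]$, let $\chi$ be the radial homeomorphism of this ball that takes the radius $2^{-m}r$ to $(1-m/L)r$ for
$0\le m<L$, and is linear in the radius in between and near the center. It preserves $S$. On the part of $S$ in this ball,
\begin{equation}\label{tooth}
\int|D\chi|^k+|D(b_i\circ\pi\circ\chi)|^k\le C'(r^kL+L^{1-k})\le C'r^{k-1},
\end{equation}
with $C'$ independent of $r$. For small $r$ these balls have disjoint interiors, and their shadows miss the boxes and
$\pi X'$. Outside them we let $\chi$ be the identity. In case (A), and for odd $n$, we put $\chi=\mathrm{id}$.

The function $h$ is locally Lipschitz and locally semialgebraic, and it tends to zero at $K$. Using local McShane
extensions and a partition of unity, extend it to $\R^{n-1}\setminus K$ with the same properties. Choose another such
function $\mu>0$ with $\mu\ge4|h|$. We take it so large that, over $\pi(X\cup X')$, it exceeds $|t|$ and $|2h-t|$ for all
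the heights $t$ of $X\cup X'$. Over each box we let it exceed the absolute heights of all points whose local coordinate
satisfies $|t|\le30$. Define
\[
\Theta(z,t)=\Bigl(z,\ -t+2h(z)\min\bigl\{1,\bigl(2-|t|/\mu(z)\bigr)_+\bigr\}\Bigr),
\]
and $\Theta(z,t)=(z,-t)$ for $z\in K$. The last component has $t$-derivative in $[-\frac32,-\frac12]$. So $\Theta$ is a
sense-reversing homeomorphism of $\R^n$ that fixes $\Psi(\cC)$, and it is locally bi-Lipschitz and locally semialgebraic
off this set. For $|t|\le\mu$ it is the vertical reflection $t\mapsto2h(z)-t$. Put
\[
H=\Psi^{-1}\circ\Theta\circ\chi\circ\Psi,\qquad V=(1-s')^{-1},\qquad V'=(1-s)^{-1}.
\]
Let $O$ be the set of points that $\Psi$ takes over one of the inner boxes $\|x\|,\|y\|<1$.

\begin{lemma}\label{l:reflection}
The parameters of the nodes and edges can be chosen so that $H(T\cap\Sigma\setminus O)$ misses $\Sigma'$ for all
$T\in\cT_0$, and
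\begin{equation}\label{skeleton}
\sum_{T\in\cT_0}|T|\int_{T\cap\Sigma\setminus O}V(H)^p\,|D(H|_\Sigma)|^p\,du<\infty .
\end{equation}
The same holds with $H^{-1},\Sigma',\Sigma,V',q$ in place of $H,\Sigma,\Sigma',V,p$.
\end{lemma}

\begin{proof}
Where $h$ is unmodified, $H$ is the identity on $T\cap\Sigma$ and $V=1$. This contributes at most $C\sum|T|<\infty$.

The modified parts of $X$ near a node or an edge are mapped into a small neighborhood of a fixed compact part of the
vertical lines over it. That part misses $\Psi(\Sigma')\cup\Psi(\cC)$. So on this neighborhood $V\circ\Psi^{-1}$ and the
derivative of $\Psi^{-1}$ are bounded independently of the parameters. The contribution of a node is therefore bounded by
a fixed multiple of the integral of $1+|D\beta|^k$ over the support of $\beta$ in finitely many $k$-planes. This is
arbitrarily small.

Now fix $B$. On each of the balls of an edge, $\Theta\circ\chi|_S$ is a Lipschitz function of $\chi$ and
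$b_i\circ\pi\circ\chi$, with a constant independent of $r$. There are $O(1/r)$ such balls. By \eqref{tooth} they contribute
$O(r^{k-2})$, which tends to zero with $r$ because $k\ge3$.

The inverse is treated in the same way; on $X'$ there are no edges, and there are nodes only if $l=k$.
\end{proof}

\subsection{Modification at the crossings}
At a crossing, $\Theta(\sigma)$ touches $\tau$, and the integral in \eqref{skeleton} is not controlled. This is where we
violate condition~(N).

In the local coordinates, $\Theta=\cY^{-1}\circ\cX$ for $|t|\le30$, where
\[
\cX(x,y,t)=(x,y,\,t+1-2\beta_0(y)),\qquad\cY(x,y,t)=(x,y,\,-t+1-2\beta_0(x)).
\]
For $j\in\{k,l\}$, define bi-Lipschitz homeomorphisms of $\R^j\times\R$ by
\begin{align*}
G_j(y,t)&=(y,\,t+1-2\beta_0(y)),\\
G_j'(y,t)&=\bigl(y,\,t+1-2\beta_0(y)\min\{1,(|t|/10-1)_+\}\bigr).
\end{align*}
Take $g_j$ from Proposition~\ref{p:blowup}. Transplant it to $[-1,1]^j\times[-8,8]$ by stretching the last variable, and
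extend it by the identity. Call the result $\tilde g_j$, and put
\[
\zeta_j=\tilde g_j\circ G_j'\circ G_j^{-1}.
\]
This homeomorphism is the identity outside $P=[-1,1]^j\times[-25,25]$. On $P_0=\{\|y\|\le\frac1{16},\,|t|\le\frac12\}$,
the mapping $G_j'\circ G_j^{-1}$ is the translation by $(0,2)$, which takes $P_0$ to the stretched copy of $U_j$. Hence
\begin{equation}\label{zeta}
\int_P|D\zeta_j|^k\le C,\qquad\sup_{P_0}|\zeta_j|\le C\eps,\qquad\int_{P_0}|D\zeta_j|^k\le C\eps .
\end{equation}

We cut $\zeta_j$ off by Alexander's trick. Put $\zeta_j^c(v)=c\,\zeta_j(v/c)$ for $0<c\le1$, put $\zeta_j^0=\mathrm{id}$,
and let $c(x)=\min\{1,(3-\|x\|)_+\}$. Let $\cZ$ be the homeomorphism that fixes $x$ and applies $\zeta_l^{c(x)}$ to $(y,t)$.
Let $\cZ'$ fix $y$ and apply $\zeta_k^{c(y)}$ to $(x,t)$. Both are the identity outside
$P^*=\{\|x\|,\|y\|\le3,\ |t|\le25\}$. On $\mathsf B=\cX^{-1}(P^*)$ we replace $\Theta$ by
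\[
\widehat\Theta=\cY^{-1}\circ(\cZ')^{-1}\circ\cZ\circ\cX .
\]
This does not change the image of $\mathsf B$ or the values on $\partial\mathsf B$. Doing it at all crossings, we obtain a
homeomorphism $\widehat\Theta$ of $\R^n$. Put $\widehat H=\Psi^{-1}\circ\widehat\Theta\circ\chi\circ\Psi$. In case (A),
$\widehat H=H$.

For $\|x\|,\|y\|\le1$, the point $(x',y',t')=\widehat\Theta(x,y,t)$ is given by
\begin{equation}\label{product}
(y',\bar t)=\tilde g_l\bigl(G_l'(y,t)\bigr),\qquad(x',-t')=(G_k')^{-1}\bigl(\tilde g_k^{-1}(x,\bar t)\bigr).
\end{equation}
Up to fixed bi-Lipschitz mappings, this is $F_{lk}$ where $|t+1|\le8$, and it is bi-Lipschitz elsewhere. For $\|x\|\ge1$
the factor $\cZ'$ acts trivially, and for $\|y\|\ge1$ the factor $\cZ$ does. By Proposition~\ref{p:blowup} and
Lemma~\ref{l:switch}, $\widehat\Theta\in W^{1,k}$ near $\mathsf B$. Symmetrically, $\widehat\Theta^{-1}\in W^{1,l}$ near
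$\Theta(\mathsf B)$.

By Lemma~\ref{l:squeeze}(i), the pointwise Lipschitz constant of $(\varphi')^{-1}$ is at most $CW$, where
\[
W=\bigl(\delta'(u')+1-s'\bigr)^{-1}\le V .
\]
Note that $W$ is locally bounded off $\cC$ and does not depend on $\vartheta'$.

\begin{lemma}\label{l:crossing}
Suppose that $\delta$ is a sufficiently small constant on a neighborhood of $\Sigma\cap\Psi^{-1}(\mathsf B)$, and that
$\eps$ is sufficiently small. Then
\[
\delta^{-l-1}\int_{N\cap\Psi^{-1}(\mathsf B)}W(\widehat H)^k\,|D\widehat H|^k\le C_0\rho^k+C_1\delta+C_2\eps .
\]
Here $C_0$ depends only on $\Psi$ and the crossing, $C_1$ also on $\rho$, and $C_2$ also on $\delta$ and $\delta'$. The
symmetric estimate holds for $\widehat H^{-1}$ on $N'\cap\Psi^{-1}(\Theta(\mathsf B))$, with $k$ and $l$ interchanged.
\end{lemma}

\begin{proof}
The domain of integration has measure at most $C_0\rho^k\delta^{l+1}$. In the local coordinates its points satisfy
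$\|x\|\le3$ and $|v|\le C_1\delta$, where $v=G_l(y,t)=(y,t-1)$. Write $\widehat\Theta=(x,0,1)+\Delta$. The first term is a
projection onto the plane of $\sigma$, and it is not affected by the scaling with $\rho$. At points where $\Delta$ is small,
the image is close to $\sigma$. At such points
\[
W(\widehat H)\le2,\qquad|D\widehat H|\le C_0+C_1|D\Delta| .
\]
The term $C_0$ accounts for $C_0\rho^k$ in the statement.

For $\|x\|\ge1$ and $c=c(x)$, the error $\Delta$ equals $(0,\zeta_l^c(v))$ up to the sign of the last coordinate. Choose a
constant $C_1'$, of the same kind as $C_1$, so that $v/c\in P_0$ whenever $c>C_1'\delta$.

Suppose first that $\|x\|\ge1$ and $c\le C_1'\delta$. These $x$ form a set of measure at most $C_1\delta$. We have
$|\Delta|\le C_1\delta$ and $|D\Delta|\le C(1+|D\zeta_l(v/c)|\mathbf 1_P(v/c))$. By \eqref{zeta}, the integral of $|D\Delta|^k$
with respect to $v$ is at most $C_1\delta^{l+1}$. So this part contributes at most $C_1\delta$.

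Suppose next that $\|x\|\ge1$ and $c>C_1'\delta$. Then $|\Delta|\le C\eps$ and $|D\Delta|\le C(\eps+|D\zeta_l(v/c)|)$. By
\eqref{zeta}, this part contributes at most $C_2\eps$.

Finally, let $\|x\|\le1$. Then $G_l'(y,t)$ lies in the stretched copy of $U_l$, and we apply Lemma~\ref{l:switch} to
\eqref{product}. On the first of the two parts in that lemma, $\widehat\Theta=(x,y',1)$ with $\|y'\|\le\eps$, and $D\Delta=0$
a.e. The second part contributes at most $C_2\eps$, since $W\le C_2$ on $\Psi^{-1}(\Theta(\mathsf B))$.

The inverse $\widehat\Theta^{-1}$ has the same form as $\widehat\Theta$, with $x$ and $y$ interchanged and $t$ replaced by $-t$.
So the same proof applies to it, with $F_{kl}$ in place of $F_{lk}$.
\end{proof}

\subsection{Definition of the mapping and integrability of the derivatives}
We choose the parameters in the following order.
\begin{enumerate}
\item The numbers $\rho$, so that the terms $C_0\rho^k$ and $C_0\rho^l$ of Lemma~\ref{l:crossing} are summable over the
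crossings.
\item The parameters of the nodes and edges, as in Lemma~\ref{l:reflection}. This fixes $H$.
\item The functions $\delta$ and $\delta'$. They are constant near the crossings, and the terms $C_1\delta$ and $C_1\delta'$
are summable. Their orders in each $T\in\cT_0$ are small, as specified below.
\item The numbers $\eps$, so that the terms $C_2\eps$ are summable. This fixes $\widehat H$.
\item The functions $\vartheta$ and $\vartheta'$, as specified below.
\end{enumerate}
We define
\[
f=(\varphi')^{-1}\circ\widehat H\circ\varphi .
\]
This is a sense-reversing homeomorphism of $\R^n$, and $f(x)=x$ on $\cC$. Off $\cC$ we have $f\in W^{1,p}_\loc$ and
$f^{-1}\in W^{1,q}_\loc$. We split each $T\in\cT_0$ into three parts.

The first part is the layer $\{s<\vartheta\}$. By Lemma~\ref{l:squeeze}(ii), the integral of $|Df|^p$ over it is at most
\[
C'\sup_T\vartheta^{\dim\Sigma+1-p}\int_T|D\widehat H|^p ,
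\]
where $C'$ depends on $T$, $\delta$ and $\delta'$, but not on $\vartheta$ or $\vartheta'$. In step (5) we make this at most
$|T|$.

On the rest of $T$ we have $\varphi=\varphi_0$, and so
\[
|Df|\le C\,W(\widehat H\circ\varphi_0)\,|D(\widehat H\circ\varphi_0)| .
\]

The second part consists of the remaining points that $\Psi\circ\varphi_0$ takes outside all the sets $\mathsf B$. There
$\widehat H\circ\varphi_0=H\circ\varphi_0$. We apply Lemma~\ref{l:squeeze}(iv) with $G=H$. As $w$ we take a continuous function
that vanishes on $\Sigma\cap O$, is at most $V(H)^p$, and equals $V(H)^p$ near the closure of
$T\cap\Sigma\setminus\bigcup\Psi^{-1}(\mathsf B)$. If the order of $\delta$ in $T$ is small enough in step (3), then the integral
of $|Df|^p$ over this part is at most $|T|$ plus a constant times the term of $T$ in \eqref{skeleton}.

The third part consists of the points taken into some $\mathsf B$. It occurs only in case (B), where $p=k=\dim\Sigma$ and
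$k-n=-l-1$. By Lemma~\ref{l:squeeze}(iii) and a change of variables, the total contribution of each crossing is at most a
constant times the quantity estimated in Lemma~\ref{l:crossing}.

Summing up, we obtain
\[
\sum_{T\in\cT_0}\int_T|Df|^p<\infty .
\]
The same three estimates apply to $f^{-1}=\varphi^{-1}\circ\widehat H^{-1}\circ\varphi'$, with the exponent $q$ and the primed
objects. The requirements on $\delta$ do not involve $\delta'$, and those on $\vartheta$ do not involve $\vartheta'$. So the
two sets of requirements can be met together.

\subsection{The Jacobian changes sign}
The mappings $f-\mathrm{id}$ and $f^{-1}-\mathrm{id}$ are continuous and vanish on $\cC$. By Lemma~\ref{l:glue},
$f\in W^{1,p}_\loc(\R^n;\R^n)$ and $f^{-1}\in W^{1,q}_\loc(\R^n;\R^n)$. Moreover, $Df$ is the identity matrix a.e.\ on $\cC$, so
$J_f=1$ a.e.\ on this set of positive measure. Outside a large ball, $f$ is locally bi-Lipschitz and sense-reversing, so $J_f<0$
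a.e.\ there. This completes the construction of Example~\ref{e:main}.

Case (B) covers $n\ge5$, $p\le k$ and $q\le l$. For odd $n$ we have $l=k$, so this includes all $q\le p<k$. For even $n\ge4$, the
range $q\le p<k$ is covered by case (A). Together with Section~\ref{s:modulus}, this proves Theorem~\ref{t:main}. \qed

\begin{thebibliography}{KMZ}

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CDH]{CDH} D.~Campbell, L.~D'Onofrio and S.~Hencl, \emph{A sense preserving Sobolev homeomorphism with negative
Jacobian almost everywhere}, arXiv:2003.03214.

\bibitem[CHT]{CHT} D.~Campbell, S.~Hencl and V.~Tengvall, \emph{Approximation of $W^{1,p}$ Sobolev homeomorphism by
diffeomorphisms and the signs of the Jacobian}, Adv. Math. \textbf{331} (2018), 748--829.

\bibitem[GH]{GH} P.~Goldstein and P.~Haj\l asz, \emph{Jacobians of $W^{1,p}$ homeomorphisms, case $p=[n/2]$},
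arXiv:1812.11888.

\bibitem[HZ]{HZ} P.~Haj\l asz and X.~Zhou, \emph{Sobolev homeomorphism on a sphere containing an arbitrary Cantor set in the
image}, Geom. Dedicata \textbf{184} (2016).

\bibitem[HM]{HM} S.~Hencl and J.~Mal\'y, \emph{Jacobians of Sobolev homeomorphisms}, Calc. Var. Partial Differential Equations
\textbf{38} (2010), 233--242.

\bibitem[HV]{HV} S.~Hencl and B.~Vejnar, \emph{Sobolev homeomorphism that cannot be approximated by diffeomorphisms in
$W^{1,1}$}, Arch. Ration. Mech. Anal. \textbf{219} (2016), 183--202.

\bibitem[KKZ]{KKZ} A.~Kauranen, P.~Koskela and A.~Zapadinskaya, \emph{Regularity and modulus of continuity of space-filling
curves}, J. Anal. Math. \textbf{137} (2019).

\bibitem[KMZ]{KMZ} P.~Koskela, J.~Mal\'y and T.~Z\"urcher, \emph{Luzin's condition (N) and modulus of continuity},
arXiv:1309.3094.

\bibitem[MM]{MM} J.~Mal\'y and O.~Martio, \emph{Lusin's condition (N) and mappings of the class $W^{1,n}$}, J. Reine Angew.
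Math. \textbf{458} (1995), 19--36.

\bibitem[P]{P} J.~Petr, \emph{Jacobians of BV homeomorphisms and their weak-$*$ limits}, arXiv:2609.11502.

\bibitem[W]{W} B.~White, \emph{Homotopy classes in Sobolev spaces and the existence of energy minimizing maps}, Acta Math.
\textbf{160} (1988), 1--17.

\end{thebibliography}

\end{document}
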